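\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\J}{\hat{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rms}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title{Optimal Phase Sensitivity of a Mach-Zehnder Interferometer\\
with Arbitrary Input States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the smallest phase uncertainty of a Mach-Zehnder interferometer,
over all input states, feedback rules and estimators, is of order
$(N_TW)^{1/3^p}/N_T$. Here $N_T$ is the total number of particles, $p$ is the
number of counting measurements and $W$ is the length of the prior interval.
For fixed $W$: i) the optimum of a \emph{single} measurement is $N_T^{-2/3}$;
ii) of order $\ln\ln N_T$ adaptive measurements are necessary and sufficient
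for the Heisenberg scaling; iii) without feedback, no fixed number of
measurements improves the exponent $2/3$. At a null phase shift, we give a state
that lowers the $68\%$ interval of Pezz\`e and Smerzi from $2.67/N_T$ to
$2.64/N_T$, disproving their optimality conjecture.
\end{abstract}

\maketitle

{\it Introduction.}
An interferometer converts a phase shift into particle counts, from which the
phase has to be inferred. In the Mach-Zehnder (MZ) configuration a two-mode
state is rotated by $e^{-i\theta\J_y}$ and $\J_z$ is measured, where
$\J_x=(\hat a^\dag\hat b+\hat a\hat b^\dag)/2$,
$\J_y=(\hat a^\dag\hat b-\hat a\hat b^\dag)/2i$ and
$\J_z=(\hat a^\dag\hat a-\hat b^\dag\hat b)/2$ \cite{Yurke}.
If $N_T$ particles can be prepared in any state and shared among $p$
measurements, how well can $\theta$ be known?
Nonclassical inputs overcome the shot noise $1/\sqrt{N_T}$ \cite{Caves,Holland}.
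Pezz\`e and Smerzi \cite{PS} computed Bayesian confidences at $\theta=0$ for a
family of such inputs. They found that the ``twin $m=1$'' state gives the $68\%$
interval $2.67/N_T$ with one measurement, and conjectured that no two-mode state
does better. This left two problems: arbitrary states, and phase shifts that are
not at the best working point.

The general bounds found so far do not settle these problems.
Counting can give a Fisher information quadratic in the particle number at any
phase \cite{PS08,Hofmann}, but this does not say how many measurements are
needed \cite{Hradil}. The optimum over \emph{all} quantum measurements is known
and scales as $1/N_T$ \cite{Berry,Imai,Gorecki}, but it is attained by the
canonical phase measurement, which is not number counting.
For counting, there are numerical optimizations \cite{Uys,Sadugol} and results
based on spin variances. One squeezed state gives $N_T^{-2/3}$ over a broad range
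of phases \cite{Andre,He}. Adaptive cascades of squeezed states do better
\cite{Huang,PS20}: with $p$ states, the first of them coherent, they reach
$N_T^{-1+1/(2\cdot3^{p-1})}$ \cite{PS21}. The closest work to ours is by
Thurtell and Miyake \cite{TM}. They argue, by error propagation, that the
cube-root recursion behind this cascade remains optimal for polarized states of
bounded kurtosis. Such arguments do not cover states with interference fringes,
or estimators that exploit them. To our knowledge, no bound stronger than the
Heisenberg scaling has been proved for the MZ with arbitrary states and
estimators.

The question matters for experiments. Atomic clocks need both a high sensitivity
and a broad phase range, and entangling operations before detection have been
developed for this purpose \cite{Kaubruegger,Marciniak}. One would like to know
whether a better input state could replace them.

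Here we determine the optimal sensitivity, up to a constant factor, for every
number of measurements and every prior interval up to the one of Ref.~\cite{PS}.
We first prove an inequality that limits how sharply the output probabilities of
any state can depend on $\theta$. We apply it to adaptive measurements and then
to independent ones. Finally, we return to $\theta=0$ and give a state that
outperforms the twin $m=1$ state.

{\it Bayes analysis.}
A measurement gives the total number $2j$ and the relative number $2\mu$ of
particles at the outputs. For an input $\rho$, the probability of this result is
\be
P_\rho(j,\mu|\theta)=
\langle j,\mu|e^{-i\theta\J_y}\rho\,e^{i\theta\J_y}|j,\mu\rangle .
\ee
Equivalently, one measures on the input the number of particles and
\be
\J_\theta=e^{i\theta\J_y}\J_ze^{-i\theta\J_y}=\J_z\cos\theta-\J_x\sin\theta .
\ee
We take $N_T\ge1$ and a flat prior on an interval of length $W$, with
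$1/N_T\le W\le\pi$. Reference \cite{PS} has $W=\pi$. The position of the interval
is irrelevant, since a known phase can be absorbed in $\rho$.

A protocol consists of $p$ measurements, each on a freshly prepared state,
followed by an arbitrary, possibly randomized, estimator $\theta_{\rm est}$.
The states may be mixed and may have a fluctuating number of particles. The mean
of the total number is at most $N_T$ \cite{note1}. In an \emph{adaptive} protocol
each state may depend on the earlier results, which includes phase feedback.
With \emph{independent} measurements the states, not necessarily equal, are fixed
in advance. The confidence of an interval of half-width $\Delta$ is its posterior
weight averaged over the results, namely
${\rm Prob}(|\theta_{\rm est}-\theta|\le\Delta)$.

Fix $0<\gamma<1$. Let $\Delta\theta_p$ be the infimum of the $\Delta$ for which
some adaptive protocol has confidence at least $\gamma$, and let
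$\Delta\theta_p^{\rm ind}$ be the same quantity for independent measurements.
We will prove that, for every $p\ge1$,
\be\label{main}
e^{-C_\gamma p4^p}\,\frac{(N_TW)^{1/3^p}}{N_T}\le\Delta\theta_p\le
C_\gamma\frac{(N_TW)^{1/3^p}}{N_T},
\ee
and that, with $\ell=\ln(2+N_TW)$,
\be\label{mainind}
\Delta\theta_p^{\rm ind}\ge\frac{1}{(C_\gamma p\,\ell^2)^{4p}}\,
\frac{(N_TW)^{1/3}}{N_T}.
\ee
Throughout, $C_\gamma$ denotes constants that depend only on $\gamma$, and
$X\lesssim Y$ means $X\le CY$ with a numerical constant $C$.

{\it Concentration of the output probability.}
In this section $j$ is fixed and $N\ge1$ is any number with $2j\le N$.
Let $I=[-W/2,W/2]$, with $1/N\le W\le1$. For a measurable weight
$0\le w(\mu,\theta)\le1$ we define
\be
F(\rho)=\frac1W\int_I\ud\theta\sum_\mu w(\mu,\theta)P_\rho(\mu|\theta).
\ee
Later, $w$ will be the probability that the rest of a protocol succeeds.
We introduce the phase scales
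\be
\tau_k=2^k\,(W/N^2)^{1/3},\qquad k=0,\dots,k_*,
\ee
where $k_*$ is the largest integer with $\tau_{k_*}\le W$.
Let $\eps_k$ be the largest average of $w(\mu,\cdot)$ over a subinterval of $I$
of length $\tau_k$, maximized also over $\mu$. Then, \emph{for every state},
\be\label{key}
F(\rho)\lesssim\sum_{k=0}^{k_*}(k+1)\,\eps_k^{1/4}.
\ee
Thus the probability cannot concentrate on a set that is sparse in $\theta$ at
the scale $\tau_0$ and above.

To prove Eq.~(\ref{key}) we measure $\J_x$ on the input with increasing
resolution. We show that each step changes $F$ little, and that the final state
is insensitive to small phase shifts \cite{note2}. By linearity we can take
$\rho$ pure. We can assume that all $\eps_k>0$, since otherwise $F=0$.
We write $\rho^s=e^{-is\J_x}\rho\,e^{is\J_x}$.

i) {\it Rotations about $x$.} For any state,
\be\label{L2}
\int_0^{2\pi}\ud\theta\sum_\mu
\big[P_{\rho^s}(\mu|\theta)-P_\rho(\mu|\theta)\big]^2\le4\pi|s| .
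\ee
To see this, regard the operators on the spin-$j$ space as vectors, with scalar
product ${\rm Tr}\,X^\dag Y$. The maps $L_\alpha=[\J_\alpha,\,\cdot\,]$ are
angular momenta, and each spin $L=0,\dots,2j$ occurs once. The sum in
Eq.~(\ref{L2}) equals $\|E_\theta X\|^2$, where $X=(e^{-isL_x}-1)\rho$ and
$E_\theta$ projects on the operators that commute with $\J_\theta$.
In the sector $L$, $E_\theta$ projects on $e^{i\theta L_y}|L,0\rangle$.
Its average $\bar E$ over $\theta$ is therefore diagonal in $L_y$, and its
eigenvalues are the Fourier coefficients of the Legendre polynomial
\be
\langle L,0|e^{i\theta L_y}|L,0\rangle
=\sum_{l=0}^Lc_lc_{L-l}\,e^{i(L-2l)\theta},
\ee
where $c_l=4^{-l}\binom{2l}{l}\le(2l+1)^{-1/2}$. The eigenvalue at $L_y=q$ is
thus at most $[(L+1)^2-q^2]^{-1/2}$. Since $L_x^2+L_z^2=L(L+1)-q^2$,
\be
\bar E\le(1+L_x^2+L_z^2)^{-1/2}\le(1+L_x^2)^{-1/2},
\ee
where we used that $t^{-1/2}$ is operator decreasing. Equation (\ref{L2}) follows
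from $|e^{-isq}-1|^2\le2|sq|$ and ${\rm Tr}\rho^2\le1$.

ii) {\it Unsharp measurements.} Let ${\cal D}^\alpha_\sigma$ be the rotation
about the axis $\alpha$ by a random angle $|s|\le1/\sigma$ with density $h(s)^2$,
where $h(s)=\sqrt\sigma\cos(\pi\sigma s/2)$. If $g$ is the unitary Fourier
transform of $h$, the Plancherel theorem gives
\be\label{kraus}
{\cal D}^\alpha_\sigma\rho=\int\ud u\;g(\J_\alpha-u)\,\rho\,g(\J_\alpha-u),
\ee
with $\int t^2g(t)^2\ud t=(\pi\sigma/2)^2$. The random rotation is therefore also
an unsharp measurement of $\J_\alpha$. It produces an ensemble of pure states
$\psi$ labelled by the result $u$.

For an operator $\hat A$, which may depend on the labels, let $\rms{\hat A}^2$ be
the ensemble average of $\|\hat A\psi\|^2$. After the measurement
$\rms{\J_\alpha-u}\le\pi\sigma/2$. This remains true when $u$ is replaced by the
nearest point of $[-j,j]$, which we always do. If $\hat A$ does not depend on the
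new label, $\rms{\hat A}$ can be computed from the random rotation instead.
During a rotation about $\alpha$,
\be\label{drift}
\Big|\frac{\ud}{\ud s}\rms{\hat A}\Big|\le\rms{[\J_\alpha,\hat A]} .
\ee
If $\hat A=f(\J_y)$, with $f$ of Lipschitz constant one, this rate is at most
$N$. Indeed, $\J_x$ and $\J_z$ are tridiagonal in the basis of $\J_y$, with
elements of modulus at most $(j+1/2)/2$.

iii) {\it Decomposition of the state.} Define
\be
b_k=N\tau_k/W,\qquad R_k=Wb_k^2=4^k/\tau_0 .
\ee
These scales satisfy
\be\label{scales}
1\le Wb_k\le b_k,\qquad \frac{N}{Wb_k}=\frac1{\tau_k}\le R_k ,
\ee
and both $b_{k_*}$ and $R_{k_*}$ exceed $N/2$. We split the eigenvalues $m$ of
$\J_y$ into shells: $|m|\le R_0$ for $n=0$, and $R_n/4<|m|\le R_n$ for
$1\le n\le k_*$. We claim that a pure state in the $n$th shell obeys
\be\label{shell}
F\lesssim\sum_{k=n}^{k_*}\eps_k^{1/4}.
\ee
Since $F$ is a positive quadratic form in the state vector, $\sqrt F$ obeys the
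triangle inequality. Summing over the shells with the Cauchy-Schwarz inequality
then gives Eq.~(\ref{key}).

To prove Eq.~(\ref{shell}), call the state $\rho_{k_*+1}$ and set
\be
\rho_k={\cal D}^x_{b_k}\rho_{k+1},\qquad k=k_*,\dots,n .
\ee
It is enough to show that
\be\label{two}
|F(\rho_k)-F(\rho_{k+1})|\lesssim\eps_k^{1/4},\qquad
F(\rho_n)\lesssim\eps_n^{1/4}.
\ee
We fix $k$ and drop it from $b_k,R_k,\tau_k,\eps_k$. Let $\rho$ be either
$\rho_k$ or $\rho_{k+1}$. It is an ensemble labelled by the last result $u$, with
$u=0$ for the initial state. It has been rotated by a total angle of at most
$2/b$. By Eqs.~(\ref{drift}) and (\ref{scales}),
\be\label{loc}
\rms{\J_x-u}\lesssim b,\qquad\rms{\J_y}\lesssim R .
\ee

iv) {\it Measuring $\J_z$ changes $F$ little.} Put
\be
\Lambda=\eps^{-1/4}\ge1,\qquad\sigma=\Lambda Wb,\qquad
\tilde\rho={\cal D}^z_\sigma\rho ,
\ee
and call $v$ the result of the new measurement. Consider a rotation about $z$ by
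$|t|\le1/\sigma$, followed by one about $x$ by $|s|\le1/b$. They change
$\rms{\J_y}$ by at most $2/\tau\le2R$. By Eq.~(\ref{drift}), the first then
changes $\rms{\J_x-u}$ by $\lesssim R/\sigma\le b$, and the second changes
$\rms{\J_z-v}$ by $\lesssim R/b\le\sigma$. Hence Eq.~(\ref{loc}) holds throughout
these rotations, and in the ensemble $\tilde\rho^s$, for all $|s|\le1/b$,
\be\label{loc2}
\rms{\J_x-u}\lesssim b,\qquad\rms{\J_z-v}\lesssim\sigma .
\ee

Measuring $\J_\theta$ after the rotation about $x$ is the same as measuring
$\cos\theta\,(\J_z\cos s+\J_y\sin s)-\J_x\sin\theta$ before it. This observable
commutes with
\be
\hat G=\J_z+\J_y\tan s-\frac{\tan\theta}{\cos s}\,(\J_x-u),
\ee
so $e^{-it\hat G}$ leaves its statistics unchanged. Here $|s|\le1$ and
$|\theta|\le1/2$. Duhamel's formula gives
\be
\|(e^{-it\hat G}-e^{-it\J_z})\psi\|\le
\Big|\int_0^t\!\ud t'\|(\hat G-\J_z)e^{-it'\J_z}\psi\|\Big| .
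\ee
By Eq.~(\ref{loc}), the ensemble average of the right side is
$\lesssim(R/b+Wb)/\sigma=2/\Lambda$. Since $0\le w\le1$, we obtain
\be\label{gentle}
|F(\tilde\rho^s)-F(\rho^s)|\lesssim1/\Lambda,\qquad|s|\le1/b .
\ee

v) {\it The first inequality in Eq.~(\ref{two}).} Take $\rho=\rho_{k+1}$.
To the labels $u,v$ we associate the strip of pairs $(\mu,\theta)$ with
\be
|\mu-v\cos\theta+u\sin\theta|\le\Lambda\sigma .
\ee
By Eq.~(\ref{loc2}) and Chebyshev's inequality, the result falls outside the
strip with probability $\lesssim\Lambda^{-2}$. This holds for both $\tilde\rho$
and $\tilde\rho^s$, at every $\theta\in I$.

We cover $I$ by at most $2W/\tau$ subintervals of length $\tau$. On each, the
center of the strip moves by at most $N\tau\le\sigma$. Since $\sigma\ge1$, the
strip meets $\lesssim\Lambda\sigma$ values of $\mu$ there, and for each value the
integral of $w^2$ is at most $\eps\tau$. The integral of $\sum_\mu w^2$ over the
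strip is thus $\lesssim W\Lambda\sigma\eps$. Inside the strip we apply the
Cauchy-Schwarz inequality and Eq.~(\ref{L2}) to each member of the ensemble:
\be
|F(\tilde\rho^s)-F(\tilde\rho)|\lesssim
\frac1{\Lambda^2}+\frac1W\sqrt{\frac{W\Lambda\sigma\eps}{b}}
=\frac1{\Lambda^2}+\Lambda\sqrt\eps .
\ee
Together with Eq.~(\ref{gentle}), this gives
$|F(\rho^s)-F(\rho)|\lesssim\eps^{1/4}$. The state $\rho_k$ is an average of
$\rho^s$ over $|s|\le1/b$, so the first inequality follows.

vi) {\it The second inequality in Eq.~(\ref{two}).} Take $k=n$ and $\rho=\rho_n$.
We show that $|\J_y|$ is localized in $\tilde\rho$. Let $Y=j(j+1)-u^2-v^2$. Then
\be
Y-\J_y^2=(\J_x+u)(\J_x-u)+(\J_z+v)(\J_z-v),
\ee
and Eq.~(\ref{loc2}) gives $\rms{\J_y^2-Y}\lesssim\Lambda Nb$.
Set $r=R/4$, $m_0=\sqrt{\max(Y,r^2)}$ and $f(m)=\max(r-|m|,0)$.
For every real $m$,
\be
\big||m|-m_0\big|\le f(m)+\frac{|m^2-Y|}{2r}.
\ee
In the initial state $\rms{f(\J_y)}$ vanishes if $n\ge1$, and is at most
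$r\le1/\tau$ if $n=0$. The rotations increase it by at most
$N(2/b+1/\sigma)\le3/\tau$. Since $Nb/R=1/\tau$, in $\tilde\rho$ we have
\be\label{band}
\rms{\,|\J_y|-m_0}\lesssim\Lambda/\tau .
\ee

Write a member of this ensemble as $\psi=\psi_++\psi_-$, with $m\ge0$ in $\psi_+$
and $m<0$ in $\psi_-$. The corresponding unnormalized probabilities obey
$P_\psi\le2P_++2P_-$ and
\be
\sum_\mu|\partial_\theta P_\pm(\mu|\theta)|\le
2\|\psi_\pm\|\,\|(\J_y\mp m_0)\psi_\pm\| .
\ee
On an interval of length $\tau$ we therefore have
$\sum_\mu\sup_\theta P_\psi\le2+4\tau\|(|\J_y|-m_0)\psi\|$.
Covering $I$ as in v) and using Eq.~(\ref{band}), we find
$F(\tilde\rho)\lesssim\eps\Lambda\le\eps^{1/4}$. Equation (\ref{gentle}) with
$s=0$ gives the second inequality. This completes the proof of Eq.~(\ref{key}).

{\it Mach-Zehnder interferometer with adaptive measurements.}
We first prove the lower bound in Eq.~(\ref{main}). Fix $N$ and $\Delta$.
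We call a run successful if $|\theta_{\rm est}-\theta|\le\Delta$ and no
measurement detects more than $N$ particles. Let $S_p(W)$ be the supremum of the
success probability over all protocols with $p$ measurements, for a flat prior of
length $W$. Clearly $S_0(W)\le2\Delta/W$.

Suppose that the first result is $(j,\mu)$, with $2j\le N$. Let $w(\mu,\theta)$
be the probability that the run then succeeds, when the phase is $\theta$.
At fixed $(j,\mu)$, the continuation is itself a protocol with $p-1$
measurements. The average of $w(\mu,\cdot)$ over \emph{any} interval of length
$\tau_k$ is therefore at most $S_{p-1}(\tau_k)$. We apply Eq.~(\ref{key}) for each
$j$ and average over $j$, whose distribution does not depend on $\theta$.
For $1/N\le W\le1$, this gives
\be\label{rec}
S_p(W)\le C\sum_{k=0}^{k_*}(k+1)\,S_{p-1}(\tau_k)^{1/4},
\ee
with a numerical constant $C\ge1$. No assumption has been made on the shape of
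the posterior. With $B=(144\,C)^{4/3}$, it follows by induction that
\be\label{Sp}
S_p(W)\le B^p\left[\frac{2N\Delta}{(NW)^{1/3^p}}\right]^{1/4^p}.
\ee
Indeed, $1/N\le\tau_k\le1$ and $N\tau_k=2^k(NW)^{1/3}$. Inserting the bound for
$p-1$ in Eq.~(\ref{rec}) reproduces the last factor of Eq.~(\ref{Sp}), multiplied
by at most
\be
CB^{\frac{p-1}{4}}\sum_{k\ge0}(k+1)\,2^{-3k/12^p}
\le C\,144^pB^{\frac{p-1}{4}}\le B^p .
\ee

Now consider a protocol with confidence $\gamma$ and $1/N_T\le W\le\pi$, and
choose $N=4N_T/\gamma$. By Markov's inequality, more than $N$ particles are
detected with probability at most $\gamma/4$. On at least one quarter of the
prior interval, the success probability is thus at least $\gamma/2$.
Since $1/N\le W/4\le1$, Eq.~(\ref{Sp}) applies to that quarter and gives
\be
N_T\Delta\ge\frac\gamma8\Big(\frac{\gamma}{2B^p}\Big)^{4^p}(N_TW)^{1/3^p},
\ee
which is the lower bound in Eq.~(\ref{main}).

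Can this bound be reached? We use the cascade of
Refs.~\cite{Huang,PS20,PS21}, with the first state also squeezed, and give an
estimate that is uniform in $p$. Let $\eta=(1-\gamma)/2$. At a cost $\eta$ in
confidence, we keep only the central part, of length $(1-\eta)W$, of the prior.
Before each measurement the current interval, of length $W'\le(1-\eta)\pi$, is
centered at zero by feedback.

Take integers $j\ge2$ and $1\le M\le j/2$, and the state with amplitudes
$\psi_m\propto\max(M-|m|,0)$ in the basis of $\J_y$. With suitable phases of this
basis,
\begin{align}
(\J_x\psi)_m&=(a_m\psi_{m+1}+a_{m-1}\psi_{m-1})/2,\nonumber\\
|(\J_z\psi)_m|&=|a_m\psi_{m+1}-a_{m-1}\psi_{m-1}|/2,
\end{align}
where $a_m=\sqrt{j(j+1)-m(m+1)}$. For $|m|\le M$ we have
$|a_m-a_{m-1}|\lesssim1$ and $|a_m-j|\lesssim1+M^2/j$. Moreover,
$\sum_m(\psi_{m+1}-\psi_m)^2\le3/M^2$. It follows that $\|\J_z\psi\|\lesssim j/M$
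and $\|(\J_x-j)\psi\|\lesssim j/M+M^2/j$. For $|\theta|\le W'/2$,
\be
\|(\J_\theta+j\sin\theta)\psi\|\lesssim j/M+W'M^2/j .
\ee
We choose $M=\lfloor\min\{j/2,(j^2/W')^{1/3}\}\rfloor$ and estimate the phase by
the point of the interval nearest to $-\arcsin(\mu/j)$. On the interval,
$\cos\theta$ is bounded below in terms of $\gamma$. The root mean square error is
thus at most $C_\gamma[1+(jW')^{1/3}]/j$ at every $\theta$ in it.

We number the measurements backwards, $i=p-1,\dots,0$, and use
$j=\lfloor N_T/2^{i+2}\rfloor$ in the $i$th. This takes at most $N_T$ particles.
Suppose that $W'\le\kappa/N_T$, with $\kappa\ge1$. Chebyshev's inequality gives a
subinterval of length at most $C_\gamma4^i\kappa^{1/3}/N_T$ that misses $\theta$
with probability at most $\eta/2^{i+1}$. If $j<2$ we skip the measurement, since
the old interval is already this short. Starting from $\kappa=N_TW$, the final
length is at most
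\be
\frac{(N_TW)^{1/3^p}}{N_T}\prod_{i\ge0}\big(C_\gamma4^i\big)^{1/3^i}.
\ee
The product converges, and the total probability of failure is at most
$2\eta=1-\gamma$. This proves the upper bound in Eq.~(\ref{main}).

For fixed $W$ and $\gamma$, the optimal sensitivities are therefore
\be
\Delta\theta_1\sim N_T^{-2/3},\quad
\Delta\theta_2\sim N_T^{-8/9},\quad
\Delta\theta_3\sim N_T^{-26/27},
\ee
and so on. A bounded number of measurements reaches the Heisenberg scaling only
if $W$ is already of order $1/N_T$. How many are needed otherwise?
If $\Delta\theta_p\le H/N_T$ with $H$ constant, Eq.~(\ref{main}) requires
$\ln(N_TW)\le3^p(\ln H+C_\gamma p4^p)$. Conversely, $3^p\ge\ln(N_TW)$ is
sufficient when $H\ge eC_\gamma$. For such $H$, the least number of measurements
obeys
\be
\frac{1-o(1)}{\ln12}\le\frac{p_{\rm min}}{\ln\ln N_T}\le\frac{1+o(1)}{\ln3}.
\ee

{\it Mach-Zehnder interferometer with independent measurements.}
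We now prove Eq.~(\ref{mainind}). As before, we set $N=4N_T/\gamma$ and restrict
the prior to a quarter on which the success probability is at least $\gamma/2$.
We divide this quarter into equal cells, with length between $\tau_0$ and
$2\tau_0$, where $\tau_0=(W/4N^2)^{1/3}$. Let $P_i(j,\mu|\theta)$ be the
distribution of the $i$th result, and let $\bar P_i(j,\mu|\theta)$ be its average
over the cell that contains $\theta$.

For $\lambda\ge1$ and $2j\le N$, take $w=1$ where $P_i>\lambda\bar P_i$ and $w=0$
elsewhere. For each result, $w=1$ on at most a fraction $1/\lambda$ of every
cell. An interval of length $\tau_k$ meets cells of total length at most
$5\tau_k$, so $\eps_k\le5/\lambda$. Since $k_*+1\le C_\gamma\ell$,
Eq.~(\ref{key}) gives
\be
{\rm Prob}\big(P_i>\lambda\bar P_i,\ 2j\le N\big)\le
C_\gamma\ell^2\lambda^{-1/4}.
\ee
We choose $\lambda=(4C_\gamma p\,\ell^2/\gamma)^4$. The probability that any of
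these $p$ events occurs is then at most $\gamma/4$. In every other successful run
$\prod_iP_i\le\lambda^p\prod_i\bar P_i$. Results drawn from $\prod_i\bar P_i$ are
independent of the position of $\theta$ inside its cell. With such results, any
estimator succeeds with probability at most $2\Delta/\tau_0$. Therefore
\be
\frac\gamma2\le\frac\gamma4+\lambda^p\,\frac{2\Delta}{\tau_0},
\ee
which gives Eq.~(\ref{mainind}).

For fixed $W$, we conclude that i) no fixed number of independent measurements
improves the exponent $2/3$ of a single one, and ii) the Heisenberg scaling
requires at least of order $\ln N_T/\ln\ln N_T$ of them. This holds even for
states whose Fisher information is quadratic in the particle number at all
phases. For comparison, known schemes with NOON states reach the Heisenberg
scaling with $O(\ln^2N_T)$ independent measurements \cite{Higgins}.

{\it Mach-Zehnder interferometer at a null phase shift.}
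The bounds above concern the whole prior interval. They do not exclude a better
sensitivity at special phases, and so they are consistent with Ref.~\cite{PS}.
In that work the prior is flat on $[-\pi/2,\pi/2]$, the posterior is averaged over
the results obtained at $\theta=0$, and the confidence is its weight around the
maximum. Is the twin $m=1$ state optimal by this criterion? It is not.
Let $|m\rangle=|j+m\rangle_a|j-m\rangle_b$, with $j=N_T/2$ an integer, and
consider
\be\label{four}
|\psi\rangle_{inp}\propto|1\rangle+|{-1}\rangle
+\beta\big(|3\rangle+|{-3}\rangle\big).
\ee
The twin $m=1$ state has $\beta=0$. A small $\beta$ reshapes the posterior for
$\mu=\pm1$ at first order, while the results $\mu=\pm3$ occur only with
probability $\beta^2/(1+\beta^2)$.

Let $\phi=\xi/j$ be the argument of the posterior. As $j\to\infty$, the rotation
matrix elements $d^j_{\mu,m}(\xi/j)$ tend to the Bessel functions
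${\cal J}_{m-\mu}(\xi)$, uniformly for bounded $\xi$ \cite{Edmonds}.
The amplitude for $\mu=\pm1$ becomes proportional to
\be
{\cal A}={\cal J}_0+{\cal J}_2+\beta({\cal J}_2+{\cal J}_4)
=\frac{2{\cal J}_1(\xi)+6\beta{\cal J}_3(\xi)}{\xi}.
\ee
We must also control the tails. The state (\ref{four}) equals $\J_x|\chi\rangle$,
where $|\chi\rangle$ is a combination of $|0\rangle$ and $|2\rangle+|{-2}\rangle$
of norm $\lesssim1/j$. From $\J_x\sin\phi=\J_z\cos\phi-\J_\phi$, the amplitudes
with $|\mu|\le3$ are $\lesssim1/|j\sin\phi|\lesssim1/|\xi|$. The normalizations
of the posteriors therefore converge, by dominated convergence.

The function ${\cal A}$ is the Fourier integral of
$(2/\pi)\sqrt{1-q^2}\,[1+\beta(1-4q^2)]$ over $|q|\le1$, so
\be
Z(\beta)=\int_0^\infty\!{\cal A}^2\,\ud\xi
=\frac{16}{3\pi}\Big(1+\frac{2\beta}5+\frac{27\beta^2}{35}\Big).
\ee
We take $\beta=-1/14$. The limiting averaged posterior has its maximum at $\xi=0$
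\cite{note3}. For $|\xi|\le2$ the power series of ${\cal A}$ alternates with
decreasing terms, which gives
\be
{\cal A}\ge1-0.13393\,\xi^2+0.00576\,\xi^4-0.00013\,\xi^6>0 .
\ee
Hence ${\cal A}^2\ge1-0.26786\,\xi^2+0.02945\,\xi^4-0.00181\,\xi^6$ in that range.
Counting only the results $\mu=\pm1$, the limiting confidence of the interval
$|\xi|\le1.32$ is at least
\be
\frac{\int_0^{1.32}{\cal A}^2\,\ud\xi}{(1+\beta^2)Z(\beta)}
>\frac{1.1364}{1.6643}>0.6828 .
\ee
This exceeds the level $68.27\%$ used in Ref.~\cite{PS}. For $\beta=0$, the bound
${\cal A}^2\le1-\xi^2/4+5\xi^4/192$ shows that the same interval has confidence
below $0.677$. For all large even $N_T$, the state (\ref{four}) thus strictly
outperforms the twin $m=1$ state, with
\be
\Delta\theta_{68\%}\le\frac{2.64}{N_T},\qquad p=1 .
\ee
The gain is about one percent, and we do not claim that this prefactor is
optimal.

{\it Conclusions.}
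When the phase can lie anywhere in an interval, the sensitivity of a MZ is
limited by the counting measurement, whatever the input state. Up to a constant
factor, $p$ measurements can do no better than take $p$ successive cube roots of
the ratio between the prior width and the Heisenberg limit, and squeezed states
achieve this. The Heisenberg scaling takes of order $\ln\ln N_T$ measurements
with feedback, and at least of order $\ln N_T/\ln\ln N_T$ without it.
These limits can be avoided only with a further resource, such as a nonlinear
operation before detection \cite{Kaubruegger}, feedback during the detection of a
single state \cite{Berry}, or entanglement between different measurements.
We have not optimized the constants, so the lower bounds are informative for
large $N_TW$. The sharp prefactors, and whether the logarithms in
Eq.~(\ref{mainind}) can be removed, remain open.

\begin{thebibliography}{99}
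\bibitem{note1} The lower bounds also hold for Ramsey interferometry with
distinguishable two-level atoms and collective readout. Any state of $N$ atoms
gives the same statistics as a mixture of spins $j\le N/2$. Detection noise is a
processing of the results and cannot help. By Chebyshev's inequality, lower
bounds of the same form hold for the root mean square error averaged over the
prior.
\bibitem{note3} The series gives $0\le{\cal A}\le1-0.11\,\xi^2$ for $|\xi|\le2$.
The bound $|{\cal J}_n|\le1/\sqrt2$, $n\ge1$, gives $|{\cal A}|\le0.86$ for
$|\xi|\ge2$. The posterior ${\cal A}^2/2Z$ for $\mu=\pm1$ is thus below its value
at zero by at least $0.018\min(\xi^2,4)$. The posterior for $\mu=\pm3$ is the
normalized square of an even function with spectrum in $[-1,1]$. It is at most
$1/\pi$ and, by Bernstein's inequality, its second derivative is at most $4/\pi$.
With its relative weight $\beta^2$, it can rise by at most $0.004\min(\xi^2,4)$.
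The maximum at zero is therefore unique, and the maxima at finite $j$ converge
to it.
\end{thebibliography}

\end{document}
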